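\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\si}{{\underline{s}}}
\newcommand{\ti}{{\underline{t}}}
\newcommand{\ui}{{\underline{u}}}
\newcommand{\JW}{{}^{J}W}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tc}{T_{\mathrm{cpt}}}
\DeclareMathOperator{\ch}{ch}
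\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\title{Characters of Hecke algebras from torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro proved that the Weyl group acts by monodromy on the intersection cohomology of a regular semisimple Lusztig variety, and that the invariants of parabolic subgroups compute the induced characters of the corresponding Kazhdan--Lusztig element. We give a short proof in all Lie types. The idea is to count copies of the sign representation instead of invariants. By the localization formula, this representation does not occur in the cohomology of a positive-dimensional Bott--Samelson resolution of a Lusztig variety. Applied to Levi subgroups, this reduces the count to the isolated fixed points of a one-parameter subgroup, and these give the trace on an induced sign module term by term. The proof uses no non-semisimple elements, no invariant cycle theorem and no character sheaves.
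\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin by describing the two sides of the theorem, characters of Hecke algebras and Lusztig varieties, together with the existing ways of relating them. A reader who knows this material can start at Section~\ref{sec:results}. Cohomology has complex coefficients throughout.

\subsection{Hecke algebras and their characters}\label{sec:introhecke}
Let $W$ be a Weyl group with simple reflections $S$. Its Hecke algebra $H_W$ is the $\C(q^{1/2})$-algebra with basis $\{T_w\}_{w\in W}$ in which $T_s^2=(q-1)T_s+q$ for $s\in S$, and $T_vT_w=T_{vw}$ whenever $\ell(vw)=\ell(v)+\ell(w)$. We write $C'_w$ for the Kazhdan--Lusztig basis \cite{KL}.

The algebra $H_W$ is split semisimple, and setting $q^{1/2}=1$ is a bijection from its irreducible characters to those of $W$ \cite[Theorems 8.1.7 and 9.3.5]{GeckPfeiffer}. We denote the inverse bijection by $\chi\mapsto\chi_q$ and extend it linearly to all class functions on $W$. For $J\subset S$, let $W_J$ be the subgroup generated by $J$, and put
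\[
\one_J:=\Ind_{W_J}^W 1,\qquad \varepsilon_J:=\Ind_{W_J}^W\sgn .
\]
Then $(\one_J)_q$ and $(\varepsilon_J)_q$ are the characters of $H_W$ induced from the characters $T_s\mapsto q$ and $T_s\mapsto-1$ of $H_{W_J}$, since these specialize to $\one_J$ and $\varepsilon_J$.

For a graded vector space $V$, set $\Poin(V):=\sum_k\dim(V^k)q^{k/2}$. If $V$ is a graded $W$-module, set $\langle V,\chi\rangle:=\sum_k\langle V^k,\chi\rangle q^{k/2}$, so that $\langle V,\one_J\rangle=\Poin(V^{W_J})$. When $W=S_n$, the Frobenius characters of $V$ and of $a\in H_W$ are the following combinations of Schur functions:
\[
\ch(V):=\sum_{\lambda\vdash n}\langle V,\chi^\lambda\rangle s_\lambda,
\qquad
\ch(a):=\sum_{\lambda\vdash n}\chi^\lambda_q(a)s_\lambda .
\]
The symmetric functions $\ch(q^{\ell(w)/2}C'_w)$ are the subject of Haiman's conjectures \cite{Haiman}. Up to the involution $\omega$, they include the chromatic quasisymmetric functions of indifference graphs \cite{CHSS}.

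\subsection{Lusztig varieties}
Let $G$ be a connected reductive complex group with maximal torus $T$, Borel subgroup $B\supset T$, Weyl group $W$ and flag variety $\B=G/B$. Let $G^{rs}$ be the open set of elements whose centralizer is a maximal torus. If $G$ is semisimple and simply connected, this is the set of all regular semisimple elements \cite[\S8]{Steinberg}. We allow reductive groups in order to include Levi subgroups.

\begin{definition}
Let $\Omega_w\subset\B\times\B$ be the closure of the $G$-orbit of $(B,wB)$. For $s\in S$, write $b\sim_s b'$ if the flags $b,b'$ have the same image in $G/P_s$, where $P_s=B\cup BsB$. For $X\in G$, $w\in W$ and a word $\si=(s_1,\dots,s_m)$ in $S$, put
\begin{align*}
\Y_w(X)&:=\{b\in\B : (b,Xb)\in\Omega_w\}=\{gB : g^{-1}Xg\in\overline{BwB}\},\\
\BS_\si&:=\{(b_0,\dots,b_m)\in\B^{m+1} : b_{i-1}\sim_{s_i}b_i\text{ for }1\le i\le m\},\\
\Y_\si(X)&:=\{(b_0,\dots,b_m)\in\BS_\si : b_m=Xb_0\}.
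\end{align*}
We call $\Y_w(X)$ a \emph{Lusztig variety}. Letting $X$ vary, we obtain families $\Y_w\to G^{rs}$ and $\Y_\si\to G^{rs}$.
\end{definition}

In type $A$, regular semisimple Hessenberg varieties are Lusztig varieties. Shareshian and Wachs \cite{SW} conjectured that Tymoczko's dot action \cite{Tymoczko} on their cohomology is described by the chromatic quasisymmetric function. Brosnan and Chow \cite{BC} proved this by degenerating to regular Hessenberg varieties. Other proofs are due to Guay-Paquet \cite{GuayPaquet} and to Kiem and Lee \cite{KiemLee}.

Abreu and Nigro \cite{AN} extended the method of Brosnan and Chow to all $w$ and all Lie types, obtaining Theorem~\ref{thm:main} below. They pave $\Y_\si(X)$ by affine spaces for every regular $X$, using the Baker--Campbell--Hausdorff formula, and match the cells with the terms of a character by a combinatorial bijection. They then return to semisimple $X$ through the local invariant cycle theorem and the palindromicity criterion of \cite{BC}.

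A second route goes through Lusztig's multiplicity formula for character sheaves \cite{Lusztig}. It is described for type $A$ in \cite{AN}, and carried out in general by Trinh \cite{Trinh} and by Brosnan, Hong and Lee \cite{BHL2}. It determines the whole graded character, which outside type $A$ is more than Theorem~\ref{thm:main} asserts, but it depends on the main results of the theory of character sheaves.

\subsection{Results}\label{sec:results}
Our aim is a short proof of the main theorem of \cite{AN}.

\begin{theorem}[Abreu--Nigro]\label{thm:main}
Let $X\in G^{rs}$ and $w\in W$. The intersection cohomology groups of the fibers of $\Y_w\to G^{rs}$ form local systems, and the monodromy action on $IH^*(\Y_w(X))$ factors through the natural surjection $\pi_1(G^{rs},X)\to W$. For every $J\subset S$,
\[
(\one_J)_q\big(q^{\ell(w)/2}C'_w\big)=\Poin\big(IH^*(\Y_w(X))^{W_J}\big).
\]
For $G=SL_n(\C)$, it follows that $\ch(q^{\ell(w)/2}C'_w)=\ch(IH^*(\Y_w(X)))$.
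\end{theorem}

As in \cite{AN}, we deduce it from a statement about the smooth varieties $\Y_\si(X)$.

\begin{theorem}\label{thm:bs}
Let $X\in G^{rs}$ and let $\si=(s_1,\dots,s_m)$ be any word in $S$. The monodromy action on $H^*(\Y_\si(X))$ factors through $W$, and for every $J\subset S$ the equality
\[
\langle H^*(\Y_\si(X)),\chi\rangle=\chi_q\big((1+T_{s_1})\cdots(1+T_{s_m})\big)
\]
holds for $\chi=\varepsilon_J$ and for $\chi=\one_J$.
\end{theorem}

By an identity of Solomon, it is enough to treat the characters $\varepsilon_J$. The advantage is that $1+T_s$ acts as zero on the sign representation. For $J=S$ and $m>0$ there is then nothing to count: we only have to show that $H^*(\Y_\si(X))$ contains no copy of the sign representation. This follows from a comparison of degrees in the localization formula (Proposition~\ref{prop:nosign}). For general $J$, we pass to the fixed locus of a one-parameter subgroup centralized by $W_J$. This locus is a disjoint union of varieties of the same kind for a Levi subgroup (Proposition~\ref{prop:restrict}). By the first case only the zero-dimensional ones contribute, and these index the terms of the trace.

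The closest precedent is Guay-Paquet's proof \cite{GuayPaquet} for Hessenberg varieties of type $A$. The plan of decomposing equivariant cohomology along parabolic subgroups, with the sign representation as base case, is his; he organizes it by a Hopf algebra of Dyck paths. Here we carry it out for the varieties $\Y_\si(X)$ in all types. Restrictions of the dot action for Hessenberg varieties in other types are studied in \cite{LPS}, and the link between fixed loci of one-parameter subgroups and induced Hecke modules appears in \cite{GH}. Section~\ref{sec:monodromy} reproves facts from \cite{AN} (see also \cite{BC,BHL1}) by essentially the same ideas. We neither use nor recover the affine pavings of \cite{AN} for non-semisimple $X$.

The decomposition theorem enters only once, through Springer's classical description of $C'_w$, to pass from Theorem~\ref{thm:bs} to Theorem~\ref{thm:main}.

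\subsection{Outline}
Sections~\ref{sec:loc} and~\ref{sec:flag} collect standard facts on torus actions and flag varieties. Section~\ref{sec:hecke} computes the induced sign characters, and Section~\ref{sec:monodromy} identifies the monodromy with the dot action. The two main steps are in Section~\ref{sec:sign}. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:further} contains an application and a question.

\section{Equivariant cohomology}\label{sec:loc}

Let $R=H_T^*(\mathrm{pt})$ be the ring of polynomials on the Lie algebra of $T$, with weights in degree $2$. Let $R_+$ be its ideal of elements without constant term, and let $\Tc$ be the maximal compact subgroup of $T$. In this section $E$ is a finite-dimensional $T$-module and $Y\subset\PP(E)$ is a smooth, closed, $T$-stable subvariety, possibly disconnected, with $Y^T$ finite. For $y\in Y^T$, let $e_Y(y)\in R$ be the product of the tangent weights at $y$. We use three standard facts \cite{AB,BB,GKM}.

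\begin{enumerate}
\item[(L1)] The $R$-module $H_T^*(Y)$ is free and lies in even degrees, and $H^*(Y)=H_T^*(Y)/R_+H_T^*(Y)$. Restriction to $Y^T$ is injective, so we regard equivariant classes as functions $Y^T\to R$.
\item[(L2)] If $Y$ has pure dimension $m$, the integral $\int_Y\colon H_T^*(Y)\to R$ lowers degrees by $2m$, reduces to the usual integral modulo $R_+$, and is given by $\int_Yf=\sum_{y\in Y^T}f(y)/e_Y(y)$.
\item[(L3)] If $j\colon Y\to Z$ is an equivariant closed embedding of two such varieties, then $j_*f$ takes the value $f(y)e_Z(y)/e_Y(y)$ at $y\in Y^T$, and vanishes on the rest of $Z^T$.
\end{enumerate}

Let $\xi$ be a cocharacter of $T$, with weight spaces $E_k\subset E$ for $k\in\mathbb Z$. Its fixed locus $Y^\xi$ is the disjoint union of the smooth varieties $Y_k:=Y\cap\PP(E_k)$. For $y\in Y^T$, let $e^-(y)$ be the product of the tangent weights $\beta$ at $y$ with $\langle\beta,\xi\rangle<0$. The next lemma is also standard \cite{Frankel,Kirwan}, and we recall its proof.

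\begin{lemma}\label{lem:morse}
Let $F^k\subset H_T^*(Y)$ consist of the classes that vanish on $Y_i^T$ for all $i<k$. Restriction to $Y_k$ induces an isomorphism $F^k/F^{k+1}\cong e^-\cdot H_T^*(Y_k)$.
\end{lemma}

\begin{proof}
Give $E$ a $\Tc$-invariant Hermitian norm. The moment map $\mu([x])=\sum_k k|x_k|^2/|x|^2$ is a $\Tc$-invariant Morse--Bott function on $Y$. Its critical set is $Y^\xi$, and its negative normal bundle is the sum of the negative weight spaces of $\xi$, with Euler class $e^-$. Put $Y_{\le k}=\{\mu\le k+\frac12\}$. By the Thom isomorphism, $H^*_{\Tc}(Y_{\le k},Y_{\le k-1})$ lies in even degrees and restricts isomorphically onto $e^-\cdot H_T^*(Y_k)$. All connecting homomorphisms therefore vanish, and the modules $H^*_{\Tc}(Y,Y_{\le k-1})$ filter $H_T^*(Y)$ with these quotients. The $(k+1)$-st of them is the kernel of restriction to $Y_k$ on the $k$-th, so by induction they are the $F^k$.
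\end{proof}

\section{Algebraic groups and flag varieties}\label{sec:flag}

To avoid signs, we take the positive roots to be the weights of $T$ on $\g/\bl$, where $\g$ and $\bl$ are the Lie algebras of $G$ and $B$. Let $\alpha_s$ be the simple root of $s\in S$, and let $\delta\in R$ be the product of the positive roots. An element $f$ of a $W$-module is \emph{alternating} if $v\cdot f=\sgn(v)f$ for all $v\in W$. The polynomial $\delta$ is alternating, and it divides every alternating polynomial.

The set $T^r:=T\cap G^{rs}$ is connected, and the map $G/T\times T^r\to G^{rs}$, $(gT,x)\mapsto gxg^{-1}$, is a Galois covering with group $W$. For $X\in T^r$ this gives the surjection $\pi_1(G^{rs},X)\to W$ of Theorem~\ref{thm:main}. Explicitly, a loop at $X$ can be written as
\begin{equation}\label{eq:loop}
g_\tau x_\tau g_\tau^{-1}\quad(0\le\tau\le1),\qquad g_\tau\in G,\quad x_\tau\in T^r,\quad g_0=1,\quad x_0=X.
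\end{equation}
Then $g_1$ normalizes $T$, and the loop maps to the class of $g_1$. Every element of $G^{rs}$ is conjugate to one of $T^r$, so we always take the base point $X$ in $T^r$.

Fix a word $\si=(s_1,\dots,s_m)$. The variety $\BS_\si$ is an iterated $\PP^1$-bundle over $\B$, by way of $b_0$. We identify $\B^T$ with $W$. The $T$-fixed points of $\BS_\si$ are then the \emph{galleries}
\[
\gamma=(v_0,\dots,v_m)\in W^{m+1},\qquad v_i\in\{v_{i-1},v_{i-1}s_i\},
\]
on which $W$ acts by left multiplication. A gallery is \emph{closed} if $v_m=v_0$. The tangent weights of $\BS_\si$ at $\gamma$ are those of $\B$ at $v_0$, whose product is $v_0\delta$, together with the weights of the successive fibers,
\[
\beta_i(\gamma):=v_i\alpha_{s_i}\qquad(1\le i\le m).
\]

Let $\pi\colon\BS_\si\to\B\times\B$ be the map given by $(b_0,b_m)$. We normalize intersection complexes to be the constant sheaf in degree $0$ on the smooth locus.

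\begin{theorem}[Springer {\cite[\S2]{Springer}}]\label{thm:springer}
If $\si$ is a reduced word for $w$, there are graded vector spaces $M_z$ for $z\le w$, with $M_w=\C$ in degree $0$, such that
\[
R\pi_*\C\cong\bigoplus_{z\le w}IC_{\Omega_z}\otimes M_z
\qquad\text{and}\qquad
\prod_{i=1}^m(1+T_{s_i})=\sum_{z\le w}\Poin(M_z)\,q^{\ell(z)/2}C'_z .
\]
\end{theorem}

\section{Induced sign characters of Hecke algebras}\label{sec:hecke}

Fix $J\subset S$. Let $\Phi_J$ be the root system of $W_J$, and let $\JW$ be the set of shortest representatives of the cosets $W_Ju$. By Deodhar's lemma \cite[Lemma 2.1.2]{GeckPfeiffer}, for $u\in\JW$ and $s\in S$ exactly one of the following holds:
\begin{enumerate}
\item[(a)] $us\in\JW$, and then $u\alpha_s\notin\Phi_J$;
\item[(b)] $us=tu$ for some $t\in J$, and then $u\alpha_s=\alpha_t$ and $us>u$.
\end{enumerate}

\begin{definition}
Let $\Gamma_J$ be the set of closed galleries $\ui=(u_0,\dots,u_m)$ with all $u_i\in\JW$. For $\ui\in\Gamma_J$, let $d(\ui)$ be the number of $i\ge1$ with $u_is_i<u_i$. Let $\ti(\ui)$ be the word in $J$ that lists, in order, the reflections $u_is_iu_i^{-1}$ for those $i\ge1$ with $u_is_i\notin\JW$.
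\end{definition}

\begin{lemma}\label{lem:trace}
We have
\[
(\varepsilon_J)_q\big((1+T_{s_1})\cdots(1+T_{s_m})\big)=\sum_{\ui\in\Gamma_J,\ \ti(\ui)=\emptyset}q^{d(\ui)}.
\]
\end{lemma}

\begin{proof}
The module $\sgn\otimes_{H_{W_J}}H_W$ has the basis $[u]:=q^{-\ell(u)}\otimes T_u$, for $u\in\JW$. The relations of $H_W$ give
\[
[u](1+T_s)=
\begin{cases}
[\min(u,us)]+q\,[\max(u,us)]&\text{in case (a),}\\
0&\text{in case (b).}
\end{cases}
\]
Expand the trace of the product of these matrices. The nonzero terms correspond to the closed galleries in $\JW$ that never meet case (b), and the $i$-th step contributes a factor $q$ exactly when $u_is_i<u_i$.
\end{proof}

\begin{example}\label{ex:S3}
Let $W=S_3$, $S=\{s,s'\}$, $\si=(s,s')$ and $J=\{s\}$. Closed galleries are constant, so $\Gamma_J$ is identified with $\JW=\{1,s',s's\}$. The three words $\ti$ are $(s)$, $\emptyset$, $(s)$, and the values of $d$ are $0,1,1$. Hence the trace is $q$.
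\end{example}

\section{Lusztig varieties and the monodromy action}\label{sec:monodromy}

\begin{lemma}\label{lem:transverse}
For $X\in G^{rs}$, the graph $\{(b,Xb):b\in\B\}$ is transverse to every $G$-orbit in $\B\times\B$.
\end{lemma}

\begin{proof}
Replacing $X$ by a conjugate, it is enough to check this at $(B,XB)$. Apply $1\times X^{-1}$. The graph becomes the diagonal, with normal space $\g/\bl$ at $(B,B)$, and the orbit becomes $\{(gB,X^{-1}gXB):g\in G\}$. So we need $(1-\Ad X^{-1})\g+\bl=\g$. For a nondegenerate invariant form on $\g$, the orthogonal complement of the left-hand side is $\g^X\cap[\bl,\bl]$. This is zero, since $\g^X$ consists of semisimple elements and $[\bl,\bl]$ of nilpotent ones.
\end{proof}

The map $\pi$ is $G$-equivariant, so it too is transverse to the graph of $X$. The preimage of this graph is $\Y_\si(X)$. Hence $\Y_\si\to G^{rs}$ is smooth and projective of relative dimension $m$, and the normal bundle of $\Y_\si(X)$ in $\BS_\si$ is the pullback of the tangent bundle of $\B$ by $b_0$. For $X\in T^r$, the torus $T$ acts on $\Y_\si(X)$. The fixed points are the closed galleries, and the tangent weights at $\gamma$ are $\beta_1(\gamma),\dots,\beta_m(\gamma)$.

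The \emph{dot action} of $W$ on $R$-valued functions on a $W$-stable set of galleries is defined by
\[
(v\cdot f)(v\gamma):=v\big(f(\gamma)\big).
\]
For example, the functions $\beta_i$ are invariant.

\begin{proposition}\label{prop:monodromy}
The dot action preserves $H_T^*(\Y_\si(X))$, and so descends to $H^*(\Y_\si(X))$. The monodromy action of a loop on $H^*(\Y_\si(X))$ is the dot action of its image in $W$.
\end{proposition}

\begin{proof}
Take a smooth loop as in \eqref{eq:loop}, with image $v\in W$. Over $T^r$, the torus acts fiberwise on $\Y_\si$. Parallel transport for a $\Tc$-invariant Riemannian metric gives $\Tc$-equivariant diffeomorphisms $\psi_\tau\colon\Y_\si(X)\to\Y_\si(x_\tau)$. By continuity, they send each closed gallery to itself. The maps $g_\tau\psi_\tau$ trivialize the family along the loop, so the monodromy is $(\phi^{-1})^*$, where $\phi=g_1\psi_1$. This diffeomorphism satisfies $\phi(ty)=v(t)\phi(y)$ for $t\in\Tc$, and $\phi(\gamma)=v\gamma$. Therefore $(\phi^{-1})^*$ lifts to an automorphism of $H_T^*(\Y_\si(X))$, which on fixed points is $f\mapsto v\cdot f$. Since every $v$ comes from a loop, both claims follow.
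\end{proof}

\section{Multiplicities of the sign representation}\label{sec:sign}

In this section $X\in T^r$ and $Y=\Y_\si(X)$, where $\si=(s_1,\dots,s_m)$ is any word.

\begin{proposition}\label{prop:nosign}
The sign representation of $W$ occurs once in $H^*(Y)$ if $m=0$, and does not occur if $m>0$.
\end{proposition}

\begin{proof}
If $m=0$, then $Y$ is the finite set $W$, and $H^*(Y)=H^0(Y)$ is the regular representation.

Let $m>0$. The Poincar\'e pairing on $H^*(Y)$ is $W$-invariant by (L2), so it is nondegenerate on the alternating classes. By averaging, these lift to alternating equivariant classes. It therefore suffices to prove that $\int_Yff'=0$ for alternating homogeneous $f,f'\in H_T^*(Y)$ with $\deg f+\deg f'=2m$.

Put $Z=\BS_{(s_1,\dots,s_{m-1})}$ and $\alpha=\alpha_{s_m}$. By Borel's presentation of $H^*(\B)$ and the Leray--Hirsch theorem, the ring $H^*(Z)$ is generated by Chern classes of $G$-equivariant line bundles. Their $T$-equivariant Chern classes are invariant under the dot action, so $H_T^*(Z)$ has an $R$-basis of invariant classes. The coordinates of an alternating class in this basis are alternating polynomials. Hence \emph{every alternating class in $H_T^*(Z)$ is divisible by $\delta$}.

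On $Y$ we have $b_m=Xb_0$, so forgetting $b_m$ is a closed embedding $j\colon Y\to Z$. At a closed gallery $\gamma$ we have $\beta_m(\gamma)=v_0\alpha$, and (L3) gives
\[
(j_*f)(\gamma)=f(\gamma)\,\frac{v_0\delta}{v_0\alpha},
\]
while $j_*f$ vanishes at the other fixed points of $Z$. This function is alternating. Thus $j_*f=\delta h$ for some $h\in H_T^*(Z)$ of degree $\deg f-2$, which equals $\sgn(v_0)f(\gamma)/v_0\alpha$ on $Y^T$ and zero on the rest of $Z^T$. Define $h'$ from $f'$ in the same way.

For $v\in W$, let $Z_v\subset Z$ be the fiber $\{b_0=vB\}$. It is smooth and projective of dimension $m-1$, with tangent weights $\beta_1,\dots,\beta_{m-1}$. The class $hh'$ has degree $2m-4<2(m-1)$, so (L2) gives
\[
0=\int_{Z_v}hh'
=\sum_{\substack{\gamma\in Y^T\\ v_0=v}}\frac{f(\gamma)f'(\gamma)}{(v\alpha)^2\,\beta_1(\gamma)\cdots\beta_{m-1}(\gamma)}
=\frac1{v\alpha}\sum_{\substack{\gamma\in Y^T\\ v_0=v}}\frac{f(\gamma)f'(\gamma)}{e_Y(\gamma)} .
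\]
Multiplying by $v\alpha$ and summing over $v$, we obtain $\int_Yff'=0$.
\end{proof}

Now fix $J\subset S$. Choose a cocharacter $\xi$ with $\langle\alpha_s,\xi\rangle=0$ for $s\in J$ and $\langle\alpha_s,\xi\rangle>0$ for $s\in S\setminus J$. Its centralizer is the Levi subgroup $G_J$, with Weyl group $W_J$ and flag variety $\B_J=G_J/(B\cap G_J)$. Note that $X\in G_J^{rs}$. For a word $\ti$ in $J$, let $\Y^J_\ti(X)$ be the variety $\Y_\ti(X)$ formed for the group $G_J$.

\begin{proposition}\label{prop:restrict}
There is an isomorphism of graded $W_J$-modules
\[
H^*(Y)\cong\bigoplus_{\ui\in\Gamma_J}H^{*-2d(\ui)}\big(\Y^J_{\ti(\ui)}(X)\big).
\]
\end{proposition}

\begin{proof}
We first describe $Y^\xi$. The components of $\B^\xi$ are the images of the $G_J$-equivariant embeddings
\[
\kappa_u\colon\B_J\to\B,\qquad g(B\cap G_J)\mapsto guB\qquad(u\in\JW).
\]
The flags $b\sim_s uB$ form the line $uP_s/B$, which is the orbit of $uB$ under the rank one subgroup attached to the root $u\alpha_s$. In case (a) of Section~\ref{sec:hecke}, $\xi$ fixes only the points $uB$ and $usB$ of this line. In case (b), the line is the image under $\kappa_u$ of the $\sim_t$-class of the base point of $\B_J$. Translating by $G_J$, we find that for $c\in\B_J$ the $\xi$-fixed flags $b\sim_s\kappa_u(c)$ are
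\[
\kappa_u(c)\text{ and }\kappa_{us}(c)\quad\text{in case (a)},
\qquad
\kappa_u(c')\text{ with }c'\sim_t c\quad\text{in case (b)}.
\]
So the points of $Y^\xi$ are the sequences $(\kappa_{u_0}(c_0),\dots,\kappa_{u_m}(c_m))$ with $\ui\in\Gamma_J$ and $c_m=Xc_0$, such that $c_i=c_{i-1}$ if $u_is_i\in\JW$, and $c_i\sim_tc_{i-1}$ if $u_is_i=tu_i$ with $t\in J$. Deleting the forced repetitions among the $c_i$ gives
\begin{equation}\label{eq:fixed}
Y^\xi\cong\bigsqcup_{\ui\in\Gamma_J}\Y^J_{\ti(\ui)}(X).
\end{equation}
Since the $\kappa_u$ are $G_J$-equivariant, this identification respects the action of $T$, and the action of $W_J$ on $T$-fixed points.

Embed $\BS_\si$ in the projective space of a $G$-module, and apply Lemma~\ref{lem:morse} to $Y$. The piece of \eqref{eq:fixed} indexed by $\ui$ lies in a connected subset of $\BS_\si^\xi$, namely the Bott--Samelson variety of $\ti(\ui)$ for $G_J$. So it lies in a single $Y_k$. In particular $W_J$ preserves the sets $Y_k^T$, and hence the filtration $F^k$.

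The function $e^-$ is $W_J$-invariant, because $W_J$ fixes $\xi$ and the functions $\beta_i$. At a fixed point $\gamma$ of the piece $\ui$ we have $v_i\in W_Ju_i$, so $\langle\beta_i(\gamma),\xi\rangle=\langle u_i\alpha_{s_i},\xi\rangle$. By (a) and (b), this is negative exactly when $u_is_i<u_i$. Thus $e^-$ has degree $2d(\ui)$ on this piece, and dividing by $e^-$ gives a $W_J$-equivariant isomorphism of graded $R$-modules
\[
\bigoplus_kF^k/F^{k+1}\cong\bigoplus_{\ui\in\Gamma_J}H_T^{*-2d(\ui)}\big(\Y^J_{\ti(\ui)}(X)\big).
\]
These modules are free. Reducing modulo $R_+$ therefore gives a filtration of $H^*(Y)$ whose associated graded module is the asserted sum. The filtration splits because $W_J$ is finite.
\end{proof}

\begin{example}
In Example~\ref{ex:S3}, the surface $Y$ is $\PP^2$ blown up at three points. The pieces of $Y^\xi$ are a line, a pair of points and another line. They contribute $1+q$, $2q$ and $q+q^2$ to the Poincar\'e polynomial $1+4q+q^2$. Only the pair of points carries the sign representation of $W_J$, which therefore has graded multiplicity $q$, the trace found earlier.
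\end{example}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bs}]
The claim about monodromy is Proposition~\ref{prop:monodromy}. By Frobenius reciprocity, $\langle H^*(\Y_\si(X)),\varepsilon_J\rangle$ is the graded multiplicity of the sign representation of $W_J$. We compute it from Proposition~\ref{prop:restrict}, applying Proposition~\ref{prop:nosign} for the group $G_J$ to each summand:
\[
\langle H^*(\Y_\si(X)),\varepsilon_J\rangle=\sum_{\ui\in\Gamma_J,\ \ti(\ui)=\emptyset}q^{d(\ui)} .
\]
By Lemma~\ref{lem:trace}, this proves the case $\chi=\varepsilon_J$. Solomon's identity \cite{Solomon} for $W_J$ states that $\sgn=\sum_{I\subset J}(-1)^{|I|}\Ind_{W_I}^{W_J}1$. Multiplying it by $\sgn$ and inducing to $W$ gives
\[
\one_J=\sum_{I\subset J}(-1)^{|I|}\varepsilon_I ,
\]
and the case $\chi=\one_J$ follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
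Let $p\colon G^{rs}\times\B\to G^{rs}$ be the projection, and let $\iota\colon G^{rs}\times\B\to\B\times\B$ be the smooth map $(X,b)\mapsto(b,Xb)$. Intersection complexes are preserved by smooth pullback, and by restriction to a submanifold transverse to a Whitney stratification \cite[\S5.4]{GM}. The $G$-orbits form such a stratification of $\Omega_w$. Hence $\iota^*IC_{\Omega_w}=IC_{\Y_w}$, and by Lemma~\ref{lem:transverse} this complex restricts to $IC_{\Y_w(X)}$ on each fiber of $p$. By proper base change, the stalk of $R^kp_*IC_{\Y_w}$ at $X$ is $IH^k(\Y_w(X))$.

Choose a reduced word $\si$ for $w$, and apply $Rp_*\iota^*$ to the decomposition in Theorem~\ref{thm:springer}. By proper base change again, the left-hand side becomes the direct image of $\C$ under the smooth projective map $\Y_\si\to G^{rs}$. Its cohomology sheaves are local systems, with monodromy factoring through $W$ by Theorem~\ref{thm:bs}. The same then holds for their direct summands, among which are the sheaves $R^kp_*IC_{\Y_w}$. This proves the first claim. Taking stalks, we obtain an isomorphism of graded $W$-modules
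\[
H^*(\Y_\si(X))\cong\bigoplus_{z\le w}IH^*(\Y_z(X))\otimes M_z ,
\]
with trivial action on the $M_z$. Theorem~\ref{thm:bs} and the second identity of Theorem~\ref{thm:springer} now give
\[
\sum_{z\le w}\Poin(M_z)\Big(\langle IH^*(\Y_z(X)),\one_J\rangle-(\one_J)_q\big(q^{\ell(z)/2}C'_z\big)\Big)=0 .
\]
Since $\Poin(M_w)=1$, the character formula follows by induction on $\ell(w)$.

Finally, the characters $\one_J$ span the class functions of $S_n$. For $G=SL_n(\C)$ we therefore have $\langle IH^*(\Y_w(X)),\chi^\lambda\rangle=\chi^\lambda_q(q^{\ell(w)/2}C'_w)$ for every $\lambda\vdash n$, which is the last claim.
\end{proof}

\section{Further directions}\label{sec:further}

\subsection{Hessenberg varieties}
The proof of Proposition~\ref{prop:restrict} also applies to Hessenberg varieties. Let $\mathfrak m\subset\g$ be a $B$-submodule containing $\bl$, and let $x$ be a regular element of the Lie algebra of $T$. The variety $\Hess(x,\mathfrak m)=\{gB:\Ad(g^{-1})x\in\mathfrak m\}$ is smooth, its $T$-fixed set is $W$, and its tangent weights at $v$ are the $v\beta$, for $\beta$ a weight of $\mathfrak m/\bl$ \cite{DPS}. Its preimage under $\kappa_u$ is the Hessenberg variety of $G_J$ attached to $\mathfrak m_u=\Ad(u)\mathfrak m\cap\operatorname{Lie}(G_J)$. With this in place of \eqref{eq:fixed}, the same argument gives an isomorphism of $W_J$-modules for the dot actions,
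\[
H^*(\Hess(x,\mathfrak m))\cong\bigoplus_{u\in\JW}H^{*-2d(u)}(\Hess(x,\mathfrak m_u)),
\]
where $d(u)$ counts the weights $\beta$ of $\mathfrak m/\bl$ with $u\beta$ negative. This is the formula conjectured by Liao, Precup and Shareshian \cite[Conjecture 1.3]{LPS}, who proved it when all components of $\Phi_J$ have type $A$.

\subsection{The remaining characters}
Outside type $A$, the characters $\one_J$ do not span the class functions of $W$. The other multiplicities in $IH^*(\Y_w(X))$ involve Lusztig's nonabelian Fourier transform \cite{BHL2,Trinh}.

\begin{question}
Can these multiplicities also be computed from the dot action on closed galleries, without character sheaves?
\end{question}

\end{document}
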